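\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{assumption}[equation]{Basic Assumption}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Rt}{\mathsf{Rt}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pp}{\mathbin{\square}}
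\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Free}{Free}

\title[Algebras and modules over quasi-split operads]{Homotopy theory of algebras and modules over quasi-split operads in monoidal model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Homotopy theory for the algebras or modules over an operad usually starts from a model structure whose weak equivalences and fibrations are those of the underlying objects. Harper \cite{Harper} constructed such structures in two cases: for non-$\Sigma$ operads, when the ground category satisfies the monoid axiom, and for $\Sigma$-operads, when the ground category satisfies a strong cofibrancy condition. This paper asks for which $\Sigma$-operads the monoid axiom alone is enough. We give a sufficient condition over any ground category, and we prove that it is also necessary for operads in sets, simplicial sets and chain complexes.

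We use the standing hypothesis of \cite{Harper}.

\begin{assumption}\label{basic}
$(\C,\otimes,\one)$ is a complete and cocomplete closed symmetric monoidal category. It has a cofibrantly generated model structure which satisfies the pushout product axiom, and the domains of the generating cofibrations and generating acyclic cofibrations are small.
\end{assumption}

The \emph{monoid axiom} \cite{SS} requires that transfinite compositions of pushouts of maps $Z\otimes j$ be weak equivalences, where $Z$ is any object and $j$ is any acyclic cofibration. A \emph{base change} is a strong symmetric monoidal functor $F\colon\C\to\D$ which preserves colimits and cofibrations, and whose target satisfies Basic Assumption~\ref{basic} and the monoid axiom.

``Operad'' means $\Sigma$-operad with an arbitrary set of colors. An operad $\cO$ is \emph{admissible} if its algebras have a model structure in which weak equivalences and fibrations are detected in $\C$, color by color. It is \emph{admissible after the base change $F$} if $F\cO$ is admissible.

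Fix colors $w,d$ and $n\geq1$. As the list $c$ of colors varies, the objects
\[
 (\partial_w^n\cO_d)(c):=\cO(\underbrace{w,\dots,w}_{n},c\,;d)
\]
form a right $\cO$-module. The group $\Sigma_n$ acts on this module by permuting the first $n$ inputs.

\begin{defn}\label{def:qs}
An operad $\cO$ in $\C$ is \emph{quasi-split} if every map $\emptyset\to\partial_w^n\cO_d$ is obtained, by pushouts, transfinite compositions and retracts of $\Sigma_n$-equivariant right $\cO$-modules, from maps of the form $\Sigma_n\cdot(N\otimes i)$. Here $N$ is an arbitrary right $\cO$-module, and $i$ is a cofibration of $\C$ or the map $\emptyset\to\one$.
\end{defn}

Since $N$ is arbitrary, the objects of operations need not be cofibrant. Our main existence theorem is the following.

\begin{thm}\label{thm:main}
A quasi-split operad $\cO$ in $\C$ is admissible after every base change. If $\C$ satisfies the monoid axiom, then $\cO$-algebras, left $\cO$-modules, and $(\cO,\cO')$-bimodules for any operad $\cO'$ have cofibrantly generated model structures with objectwise weak equivalences and fibrations.
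\end{thm}

This contains both main theorems of \cite{Harper}; see Remark~\ref{rem:harper}. Over the standard ground categories, the hypothesis on $\cO$ cannot be weakened.

To state this we need one more construction. For an operad in sets or simplicial sets, let $\cO_*(w^n;d)$ be the quotient of $\coprod_c(\partial_w^n\cO_d)(c)$ which identifies an operation with those obtained from it by permuting the inputs $c$ or by substituting operations into them. It is a component of the enveloping operad of the terminal algebra.

\begin{thm}\label{thm:converse}
Let $\C$ be the category $\sSet$ of simplicial sets, or the category $\Ch_k$ of unbounded chain complexes over a commutative ring $k$ with its projective model structure. For an operad $\cO$ in $\C$ the following are equivalent.
\begin{itemize}
\item[(a)] $\cO$ is quasi-split.
\item[(b)] $\cO$ is admissible after every base change.
\end{itemize}
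For $\C=\sSet$ they are also equivalent to the following.
\begin{itemize}
\item[(c)] $\Sigma_n$ acts freely on $\cO_*(w^n;d)$ for all $w,d,n$.
\end{itemize}
If $\C=\sSet$, or if $\cO$ has zero differential, it suffices in \textup{(b)} to use base changes which are left Quillen functors.
\end{thm}

An operad $\cP$ in sets determines an operad $\one\cdot\cP$ in every $\C$. In this case we can also decide admissibility in each individual category $\Ch_k$. Let $\Pi(\cP)$ be the set of primes $p$ such that a $p$-cycle fixes an element of $\cP_*(w^p;d)$ for some colors $w,d$.

\begin{thm}\label{thm:sets}
Let $\cP$ be an operad in sets.
\begin{itemize}
\item[(a)] $\cP$ is admissible in $\Ch_k$ if and only if every prime in $\Pi(\cP)$ is invertible in $k$.
\item[(b)] $\cP$ is admissible in every $\C$ satisfying Basic Assumption~\ref{basic} and the monoid axiom if and only if $\Pi(\cP)=\emptyset$, if and only if $\cP$ is admissible in $\Ch_{\mathbb Z}$.
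\end{itemize}
\end{thm}

Section~\ref{sec:monoid} adds two elementary observations about the hypothesis on $\C$. The monoid axiom is necessary for the assertion about left modules whenever weak equivalences are closed under transfinite composition, and it does not follow from Basic Assumption~\ref{basic}. We leave open whether (b) implies (a) in Theorem~\ref{thm:converse} over an arbitrary ground category.

\subsection{Some examples}
Write $\cE\otimes\cO$ for the aritywise tensor product of operads.

\begin{cor}\label{cor:En}
Let $\cE$ be a one-colored simplicial operad such that $\cE(0)=*$ and each $\Sigma_n$ acts freely on $\cE(n)$. For every base change $F\colon\sSet\to\D$ and every operad $\cO$ in $\D$, the operads $F\cE$ and $F\cE\otimes\cO$ are admissible, and their left modules have model structures with objectwise weak equivalences and fibrations. The same holds for the normalized chains on $\cE$ and every base change $\Ch_k\to\D$.
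\end{cor}

The corollary applies to the Barratt--Eccles operad and to the singular complexes of the little $m$-cubes and framed little $m$-discs operads. Their algebras therefore have full model structures, and not just semi-model structures, whenever the monoid axiom holds in the simplicial monoidal model category $\D$. The condition $\cE(0)=*$ supplies more than freeness of the actions does: Example~\ref{ex:free} is an operad with free actions which is not admissible in $\Ch_{\mathbb Z}$.

\subsection{Relationship to earlier work}
Under the monoid axiom, admissibility was proved for monoids by Schwede and Shipley \cite{SS}, for cofibrant operads by Spitzweck \cite{Spitzweck}, and for non-$\Sigma$ operads by Harper \cite{Harper} and Muro \cite{Muro}. Muro also allows the algebras to live in a nonsymmetric monoidal category, which we do not. Hinich \cite{Hinich,Hinich2} treated $\Sigma$-split operads in chain complexes. See Carmona \cite{Carmona} for a recent treatment through enveloping operads. Non-$\Sigma$ operads and their retracts are quasi-split, and so are cofibrant operads in $\sSet$ and $\Ch_k$ (Section~\ref{sec:qs}). The little $m$-cubes operads with $m\geq2$ belong to none of these classes.

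For operads in sets with free symmetric group actions, that is, for polynomial monads, Batanin and Berger \cite{BB} proved admissibility in the \emph{tame} case, assuming the monoid axiom and compact generation. Batanin, De Leger and White \cite{BDW} extended this to the \emph{quasi-tame} case. In their introduction they conjecture that failure of quasi-tameness obstructs admissibility. Applying their theorem to $\Ch_{\mathbb Z}$ shows that quasi-tame monads satisfy the condition of Theorem~\ref{thm:sets}(b). That condition is strictly weaker (Example~\ref{ex:tame}), so the conjecture fails in this form, and Theorem~\ref{thm:sets} gives the exact criterion. Those papers also study left properness, which we do not address.

Berger and Moerdijk \cite[Proposition 4.1]{BM} deduce admissibility from an operad map $\cO\to\cO\otimes\cE$, an interval which is an $\cE$-coalgebra, and a symmetric monoidal fibrant replacement functor. Berger and Fresse \cite{BF} use the Barratt--Eccles operad in this way in chain complexes. The idea of splitting an operad against a $\Sigma$-cofibrant object comes from these papers and from \cite{Hinich}. Here the splitting need only respect right module structures, and no interval or fibrant replacement functor is required.

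Pavlov and Scholbach \cite{PS} and White and Yau \cite{WY} go in a complementary direction. They make all operads admissible by strengthening the monoid axiom. Such hypotheses fail in $\Ch_{\mathbb Z}$ and in the simplicial categories of Proposition~\ref{prop:test-s}.

Our tools include the pushout filtration of \cite{EM,Harper} and Fresse's description of enveloping operads by shifted right modules \cite{Fresse}. The terminal algebra also underlies the classifiers of \cite{BB}. The test category for chain complexes is modeled on the relative homological algebra of Christensen and Hovey \cite{CH}.

\section{Preliminaries on right modules and group actions}

This section fixes notation and records the results that we quote. If $G$ is a finite group, $\C^G$ denotes the category of $G$-objects with its projective model structure, and $G\cdot Z=\coprod_GZ$. Tensor products of $G$-objects carry the diagonal action. We write $f\pp g$ for the pushout corner map, and $f^{\square n}$ for the $n$-fold pushout corner map of $f$ with its $\Sigma_n$-action.

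\subsection{Saturated classes}
A class of maps is \emph{saturated} if it is closed under pushouts, transfinite compositions and retracts. The preimage of a saturated class under a colimit preserving functor is saturated. So is its preimage under $a\mapsto a\pp g$, for a fixed map $g$. The next fact is standard; we include the argument to show that it needs no smallness hypothesis.

\begin{prop}\label{prop:sat}
Every map in the saturated class generated by a class $S$ is a retract of an $S$-cell map, that is, of a transfinite composition of pushouts of maps in $S$.
\end{prop}

\begin{proof}
Consider the maps which are retracts, under their domain, of $S$-cell maps. This class is closed under pushouts. It is closed under retracts, because a retract of $g$ is a retract under its domain of a pushout of $g$.

Let $X_0\to X_1\to\cdots$ be a transfinite sequence in which each $X_\alpha\to X_{\alpha+1}$ is a retract under $X_\alpha$ of an $S$-cell map $X_\alpha\to Y_\alpha$. Put $Z_0=X_0$ and $Z_{\alpha+1}=Z_\alpha\amalg_{X_\alpha}Y_\alpha$, and take colimits at limit ordinals. Inductively one obtains compatible retractions $X_\alpha\to Z_\alpha\to X_\alpha$. So the composite of the first sequence is a retract under $X_0$ of the composite of the second, which is an $S$-cell map.
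\end{proof}

\subsection{Right modules and enveloping operads}
An operad $\cO$ determines a symmetric monoidal $\C$-category $\mathsf P_\cO$. Its objects are the finite lists of colors, its product is concatenation, and
\[
 \mathsf P_\cO(b,c)=\coprod_{\varphi\colon\{1,\dots,s\}\to\{1,\dots,r\}}\ \bigotimes_{j=1}^r\cO(b|_{\varphi^{-1}(j)};c_j)
\]
for lists $b,c$ of lengths $s,r$. The category $\Rt_\cO$ of right $\cO$-modules is the category of enriched presheaves on $\mathsf P_\cO$. Colimits and tensors $N\otimes K$ with objects of $\C$ are computed objectwise. Day convolution makes $\Rt_\cO$ closed symmetric monoidal.

The module $\cO_d=\cO(-;d)$ is represented by $d$. The functor $\partial_w\colon\Rt_\cO\to\Rt_\cO$ is defined by $(\partial_wN)(c)=N(w,c)$.

Let $F\colon\C\to\D$ be a colimit preserving strong symmetric monoidal functor, and let $A$ be an $F\cO$-algebra. Define
\[
 N\circ_\cO A:=\int^{c\in\mathsf P_\cO}FN(c)\otimes A_{c_1}\otimes\dots\otimes A_{c_r},
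 \qquad
 \cO_A(w^n;d):=\partial_w^n\cO_d\circ_\cO A.
\]
The functor $-\circ_\cO A$ preserves colimits and takes $N\otimes K$ to $(N\circ_\cO A)\otimes FK$. Writing the coend as a coequalizer gives the usual formula for the enveloping operad $\cO_A$. For the terminal algebra in sets or simplicial sets it gives the $\cO_*$ of the introduction.

Let $\Free_wX$ be the free algebra on an object $X$ placed in color $w$. The following filtration is constructed in \cite[Section 7.3]{Harper} for one color, and in \cite{WY,PS} for any set of colors.

\begin{prop}\label{prop:filtration}
Let $f$ be a map in $\D$, and let $A\to B$ be a pushout of $\Free_wf$ in $F\cO$-algebras. For each color $d$, the map $A_d\to B_d$ is the composite of a sequence whose $n$-th map, for $n\geq1$, is a pushout in $\D$ of
\[
 \cO_A(w^n;d)\otimes_{\Sigma_n}f^{\square n}.
\]
\end{prop}

\begin{prop}\label{prop:transfer}
Suppose that $\D$ satisfies Basic Assumption~\ref{basic}.
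\begin{itemize}
\item[(a)] Suppose that all transfinite compositions of pushouts of maps $\Free_wf$, with $f$ an acyclic cofibration, are weak equivalences. Then $F\cO$ is admissible, and the model structure is cofibrantly generated.
\item[(b)] Suppose that $F\cO$ is admissible and that $\emptyset\to X$ is an acyclic cofibration. Then for every algebra $A$ and all colors $w,d$, the map
\[
 A_d\longrightarrow A_d\amalg\coprod_{n\geq1}\cO_A(w^n;d)\otimes_{\Sigma_n}X^{\otimes n}
\]
is a weak equivalence.
\end{itemize}
\end{prop}

\begin{proof}
Algebras have all limits and colimits, and the forgetful functor preserves filtered colimits. So (a) is \cite[Lemma 2.3(1)]{SS}. In (b), the map $A\to A\amalg\Free_wX$ has the left lifting property with respect to fibrations, so it is a weak equivalence. Proposition~\ref{prop:filtration} identifies its component in color $d$.
\end{proof}

\subsection{Relative cofibrations}
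The \emph{relative cofibrations} of $\Rt_\cO^G$ are the saturated class generated by the maps $G\cdot(N\otimes i)$, with $N$ and $i$ as in Definition~\ref{def:qs}. An object $M$ is \emph{relatively cofibrant} if $\emptyset\to M$ is a relative cofibration. Thus $\cO$ is quasi-split if and only if every $\partial_w^n\cO_d$ is relatively cofibrant. When $G$ is trivial, every object is relatively cofibrant.

\begin{prop}\label{prop:relative}
\quad
\begin{itemize}
\item[(a)] If $E\in\C^G$ is cofibrant or equal to $G\cdot\one$, then $E\otimes M$ is relatively cofibrant for every $M\in\Rt_\cO^G$.
\item[(b)] If $M$ is relatively cofibrant and $i'$ is a cofibration of $\C$, then $M\otimes i'$ is a relative cofibration.
\item[(c)] Relative cofibrations are preserved by $\partial_w$, by restriction along a map of operads, by induction from a subgroup, and by $V\otimes-$ for any $V\in\C^G$.
\end{itemize}
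\end{prop}

\begin{proof}
For a $G$-object $V$ there is a natural isomorphism
\begin{equation}\label{eq:shear}
 (G\cdot Z)\otimes V\cong G\cdot(Z\otimes V),
\end{equation}
where the action on $V$ is forgotten on the right. Hence $-\otimes M$ takes each generating cofibration $G\cdot i$ of $\C^G$, and also $\emptyset\to G\cdot\one$, to a generating relative cofibration. This proves (a). For (b), the operation $-\pp i'$ takes the generator $G\cdot(N\otimes i)$ to the generator $G\cdot(N\otimes(i\pp i'))$. The functors in (c) preserve colimits and take generators to generators, the last one by \eqref{eq:shear}.
\end{proof}

\section{Quasi-split operads}\label{sec:qs}

We now check Definition~\ref{def:qs} for several classes of operads. In most cases we exhibit $M=\partial_w^n\cO_d$ as a retract of $E\otimes M$ and apply Proposition~\ref{prop:relative}(a).

\subsection{General constructions}

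\begin{prop}\label{prop:examples}
The following operads are quasi-split.
\begin{itemize}
\item[(a)] The operad $\cO\cdot\Sigma$ associated to a colored non-$\Sigma$ operad $\cO$.
\item[(b)] Every operad, provided that $\one$ with the trivial action is cofibrant in $\C^{\Sigma_n}$ for all $n$.
\item[(c)] A retract of a quasi-split operad.
\item[(d)] $\cE\otimes\cO$, where $\cE$ is quasi-split and $\cO$ is arbitrary. Its colors are the pairs of colors.
\item[(e)] The image of a quasi-split operad under a base change $F$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Each object of operations of $\cO\cdot\Sigma$ is a coproduct indexed by the linear orders of its inputs. Sort the summands of $\partial_w^n(\cO\cdot\Sigma)_d$ by the order induced on the first $n$ inputs. The right module structure preserves this order, and $\Sigma_n$ permutes the orders freely and transitively. So the module has the form $\Sigma_n\cdot N$.

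(b) Take $E=\one$ in Proposition~\ref{prop:relative}(a).

(c) If $\cO$ is a retract of $\cO'$, then $\partial_w^n\cO_d$ is a retract of the restriction to $\cO$ of $\partial_w^n\cO'_d$. Apply Proposition~\ref{prop:relative}(c).

(d) Let $\boxtimes\colon\Rt_\cE\times\Rt_\cO\to\Rt_{\cE\otimes\cO}$ be the objectwise tensor product. Then
\[
 \partial^n_{(w,v)}(\cE\otimes\cO)_{(d,e)}=\partial_w^n\cE_d\boxtimes\partial_v^n\cO_e.
\]
The functor $-\boxtimes\partial_v^n\cO_e$ preserves colimits. By \eqref{eq:shear} it also preserves generating relative cofibrations.

(e) Applying $F$ objectwise preserves colimits and generating relative cofibrations.
\end{proof}

\begin{rem}\label{rem:harper}
By (a) and (c), Theorem~\ref{thm:main} contains Harper's theorem for non-$\Sigma$ operads and its extension to retracts. Left modules in nonsymmetric sequences are included in the proof in Section~\ref{sec:model}. Harper's theorem for $\Sigma$-operads assumes that every symmetric sequence is cofibrant, or, for modules, that every symmetric array is. Either assumption implies the hypothesis of (b). It also makes every object of $\C$ cofibrant, which gives the monoid axiom.
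\end{rem}

\subsection{Operads with a diagonal}
Let $\mathrm{Com}$ be the operad with $\mathrm{Com}(n)=\one$ for all $n\geq0$.

\begin{prop}\label{prop:hopf}
Let $\cE$ be a one-colored operad with operad maps $\Delta\colon\cE\to\cE\otimes\cE$ and $\varepsilon\colon\cE\to\mathrm{Com}$ such that $(\varepsilon\otimes\id)\Delta=\id$. Suppose that $\varepsilon$ is an isomorphism in arity $0$, and that $\cE(n)$ is cofibrant in $\C^{\Sigma_n}$ for $n\geq1$. Then $\cE$ is quasi-split.
\end{prop}

\begin{proof}
We abbreviate commutative diagrams by formulas with elements. Let $\rho\colon\cE(n+r)\to\cE(n)$ insert the constant $\one\cong\cE(0)$ into the last $r$ inputs. This map is $\Sigma_n$-equivariant and $\Sigma_r$-invariant, and $\varepsilon\rho=\varepsilon$. Inserting the constant into all inputs of an operation $b$ gives $\varepsilon(b)$, because $\varepsilon$ is an operad map. Hence $\rho(a\circ_jb)=\rho(a)\varepsilon(b)$ for $j>n$.

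Define
\[
 s=(\rho\otimes\id)\Delta\colon\cE(n+r)\longrightarrow\cE(n)\otimes\cE(n+r).
\]
Write $\Delta a=a'\otimes a''$. For $j>n$ we have
\[
 s(a\circ_jb)=\rho(a'\circ_jb')\otimes(a''\circ_jb'')=\rho(a')\otimes(a''\circ_jb).
\]
So $s$ is a $\Sigma_n$-equivariant map of right modules $\partial^n\cE\to\cE(n)\otimes\partial^n\cE$. It is a section of $\varepsilon\otimes\id$, and Proposition~\ref{prop:relative}(a) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:En}, given Theorem~\ref{thm:main}]
Proposition~\ref{prop:hopf} applies to $\cE$ with its diagonal. It applies to the normalized chains on $\cE$ with the Alexander--Whitney diagonal, since these are nonnegatively graded complexes of free $k[\Sigma_n]$-modules. Now use Proposition~\ref{prop:examples}(d),(e).
\end{proof}

\begin{rem}
Let $\cE$ be the Barratt--Eccles operad in $\sSet$ or $\Ch_k$. The projection $\cE\otimes\cO\to\cO$ is an objectwise acyclic fibration. So a cofibrant operad $\cO$ in either category is a retract of $\cE\otimes\cO$, and is therefore quasi-split.
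\end{rem}

\subsection{The terminal algebra}

\begin{prop}\label{prop:primes}
Let $\cP$ be an operad in sets. A prime lies in $\Pi(\cP)$ if and only if it divides the order of the stabilizer of an element of some $\cP_*(w^n;d)$. In particular, $\Pi(\cP)=\emptyset$ if and only if all these $\Sigma_n$-sets are free.
\end{prop}

\begin{proof}
One implication is clear. If $p$ divides the order of the stabilizer of $z$, then $z$ is fixed by a permutation $\sigma$ of order $p$. After moving $z$ within its orbit, we may assume that $(1\,\cdots\,p)$ is a cycle of $\sigma$. Regarding the last $n-p$ distinguished inputs as part of the list $c$ defines a map $\cP_*(w^n;d)\to\cP_*(w^p;d)$. It is $\Sigma_p$-equivariant and $\Sigma_{n-p}$-invariant. So $(1\,\cdots\,p)$ fixes the image of $z$.
\end{proof}

\begin{prop}\label{prop:terminal}
\quad
\begin{itemize}
\item[(a)] A simplicial operad $\cO$ is quasi-split if every $\cO_*(w^n;d)$ is $\Sigma_n$-free.
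\item[(b)] If $\cP$ is an operad in sets with $\Pi(\cP)=\emptyset$, then $\one\cdot\cP$ is quasi-split in every $\C$.
\item[(c)] If the primes in $\Pi(\cP)$ are invertible in $k$, then $k\cdot\cP$ is quasi-split in $\Ch_k$.
\end{itemize}
\end{prop}

\begin{proof}
Let $M$ be the equivariant right module in question, and write $[a]$ for the class of an operation $a$ in $\cO_*(w^n;d)$ or $\cP_*(w^n;d)$. The map $a\mapsto[a]$ is $\Sigma_n$-equivariant and is invariant under the right module structure.

In (a), the object $E=\cO_*(w^n;d)$ is cofibrant in $\sSet^{\Sigma_n}$, and $a\mapsto([a],a)$ is a section of $E\times M\to M$.

In (b), Proposition~\ref{prop:primes} provides an equivariant function $u\colon\cP_*(w^n;d)\to\Sigma_n$. Then $a\mapsto(u[a],a)$ induces a section of $(\Sigma_n\cdot\one)\otimes M\to M$.

In (c), choose a point $z$ in each orbit. The order of its stabilizer $H$ is invertible in $k$, by Proposition~\ref{prop:primes}. Put
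\[
 u(gz)=|H|^{-1}\sum_{h\in H}gh\in k[\Sigma_n].
\]
The function $u$ is equivariant and its values have augmentation $1$. So $a\mapsto u[a]\otimes a$ is a section of $k[\Sigma_n]\otimes M\to M$.

In each case Proposition~\ref{prop:relative}(a) finishes the proof.
\end{proof}

\section{Homotopical analysis of two test categories}

This section constructs the base changes used in Theorem~\ref{thm:converse}. Both targets are categories of symmetric sequences, with the product
\[
 (Y\otimes Z)[n]=\coprod_{a+b=n}\Ind_{\Sigma_a\times\Sigma_b}^{\Sigma_n}\bigl(Y[a]\otimes Z[b]\bigr).
\]
Let $X$ be the unit object placed in arity $1$. If $M$ is a $\Sigma_n$-object placed in arity $0$, then
\begin{equation}\label{eq:generic}
 M\otimes_{\Sigma_n}X^{\otimes n}\ \text{ is $M$, with its given action, placed in arity $n$.}
\end{equation}
The plan is to make $\emptyset\to X$ an acyclic cofibration while retaining information about the actions in higher arities.

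We use Smith's theorem in the following form; see \cite[Section 1]{Beke} and \cite[Section A.2.6]{HTT}.

\begin{prop}\label{prop:smith}
Let $\D$ be locally presentable and let $I$ be a set of maps. Let $\cW$ be the class of maps sent to weak equivalences by an accessible functor from $\D$ to a combinatorial model category. Suppose that the maps with the right lifting property with respect to $I$ lie in $\cW$, and that the $I$-cofibrations in $\cW$ are closed under pushouts and transfinite compositions. Then $\D$ has a combinatorial model structure with generating cofibrations $I$ and weak equivalences $\cW$.
\end{prop}

\subsection{The simplicial case}

\begin{prop}\label{prop:test-s}
Let $p$ be a prime and let $C_p\subset\Sigma_p$ be generated by a $p$-cycle. Symmetric sequences of simplicial sets have a combinatorial model structure $\D_p$ in which the cofibrations are the monomorphisms, and $f$ is a weak equivalence if and only if $f[0]$ and $f[p]^{C_p}$ are. The inclusion $\sSet\to\D_p$ in arity $0$ is a left Quillen base change, and $\emptyset\to X$ is an acyclic cofibration.
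\end{prop}

\begin{proof}
The monomorphisms are generated by the maps $\Sigma_n/H\times(\partial\Delta^m\to\Delta^m)$ placed in arity $n$. A map with the right lifting property with respect to these is an acyclic fibration on all fixed point sets. Taking fixed points under a finite group preserves filtered colimits and pushouts along monomorphisms. So Proposition~\ref{prop:smith} applies.

The object $(Y\otimes Z)[n]$ is the disjoint union, over the subsets $S$ of $\{1,\dots,n\}$, of the products $Y[S]\times Z[S^c]$. Hence the pushout corner map of two monomorphisms is a monomorphism. Since $C_p$ acts transitively on $\{1,\dots,p\}$, we also have
\[
 (Y\otimes Z)[p]^{C_p}=\bigl(Y[0]\times Z[p]^{C_p}\bigr)\amalg\bigl(Y[p]^{C_p}\times Z[0]\bigr).
\]
Thus every functor $Z\otimes-$ preserves cofibrations and weak equivalences. This gives the monoid axiom and, by two out of three, the acyclic part of the pushout product axiom. The remaining assertions are immediate, since $X[0]$ and $X[p]$ are empty.
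\end{proof}

\subsection{The chain complex case}
Let $\cO$ be an operad in $\Ch_k$, and let $\D_\cO$ be the category of symmetric sequences in $\Rt_\cO$. It is a category of dg presheaves, so it is locally finitely presentable and has mapping complexes $\Hom(-,-)$. Homotopies refer to these complexes; in particular they respect module structures and group actions.

Call a map \emph{graded split} if it has a retraction on underlying graded presheaves. The target of a graded split map $Y\to Z$ with cokernel $Q$ is $Y\oplus Q$, with differential twisted by a chain map from $Q$ to the suspension of $Y$. If $Y$ or $Q$ is contractible, the twisting map is null-homotopic, and so the extension splits.

Let $T_n$ be the free associative dg algebra on $e_1,\dots,e_n$, where $|e_i|=1$ and $de_i=1$. The group $\Sigma_n$ permutes the generators. Define a colimit preserving dg functor
\[
 L\colon\D_\cO\longrightarrow\D_\cO,\qquad (LZ)[n]=T_n\otimes Z[n].
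\]

\begin{prop}\label{prop:ideal}
$LX$ is contractible. If $LQ$ is contractible, then so is $L(Q\otimes Z)$ for every $Z$.
\end{prop}

\begin{proof}
Left multiplication by $e_1$ contracts $T_1$, which proves the first assertion. For the second, $L(Q\otimes Z)[n]$ is the sum of the objects induced from the $(\Sigma_a\times\Sigma_b)$-objects $T_n\otimes Q[a]\otimes Z[b]$, where $a+b=n$. Regard $T_a$ as the subalgebra of $T_n$ generated by $e_1,\dots,e_a$. The map $t\mapsto t\otimes1$ and the multiplication exhibit $T_n$ as a $(\Sigma_a\times\Sigma_b)$-equivariant retract of $T_n\otimes T_a$. So $T_n\otimes Q[a]\otimes Z[b]$ is a retract of
\[
 T_n\otimes\bigl(T_a\otimes Q[a]\bigr)\otimes Z[b],
\]
which is equivariantly contractible.
\end{proof}

\begin{prop}\label{prop:test-ch}
There is a combinatorial model structure on $\D_\cO$ with the following properties.
\begin{itemize}
\item[(a)] Tensoring with the unit is a left Quillen base change $\Ch_k\to\D_\cO$.
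\item[(b)] The object $X$ is cofibrant, and so is each $\partial_w^n\cO_d$ placed in arity $n$.
\item[(c)] If $Q$ is cofibrant, then $0\to Q$ is a weak equivalence if and only if $LQ$ is contractible.
\end{itemize}
\end{prop}

\begin{proof}
Let $S^{m-1}\to D^m$ be the generating cofibrations of $\Ch_k$. Choose a regular cardinal $\lambda$ such that the $\lambda$-presentable objects are closed under $\otimes$ and $L$, and include the objects in (b) and the images of all $S^m$ and $D^m$. Every sufficiently large regular $\lambda$ will do. Indeed, the $\lambda$-presentable objects are generated from the finitely presentable ones by $\lambda$-small colimits, and $L$ and $\otimes$ preserve colimits in each variable.

Let $\cS$ be a set of representatives of the $\lambda$-presentable objects, and put
\begin{align*}
 I&=\{N\otimes(S^{m-1}\to D^m): N\in\cS,\ m\in\mathbb Z\},\\
 \cW&=\{f:\Hom(N,Lf)\text{ is a quasi-isomorphism for all }N\in\cS\}.
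\end{align*}
We call the $I$-cofibrations simply cofibrations. By checking on generators, one sees that they are graded split, closed under $\pp$, and preserved by $L$. The objects of $\cS$ are cofibrant, which gives (b). Call $Z$ \emph{$\cS$-acyclic} if $\Hom(N,Z)$ is acyclic for all $N\in\cS$. Equivalently, every map $N\to Z$ with $N\in\cS$ is null-homotopic.

\emph{Step 1: $L$ preserves $\cS$-acyclic objects.} An object $Z$ is a $\lambda$-filtered colimit of objects of $\cS$. So a map $N\to LZ$ with $N\in\cS$ factors through $Lg$ for some $g\colon N'\to Z$ with $N'\in\cS$. If $Z$ is $\cS$-acyclic, then $g$ is null-homotopic, and hence so is $Lg$.

If $f$ has the right lifting property with respect to $I$, then each $\Hom(N,f)$ is an acyclic fibration, so the cone of $f$ is $\cS$-acyclic. By Step 1, $f\in\cW$.

\emph{Step 2: a cofibrant $\cS$-acyclic object $Z$ is contractible.} The map $Z\to0$ has the right lifting property with respect to $I$, and $Z\otimes(S^0\to D^1)$ is a cofibration. So the identity of $Z$ extends over its cone.

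\emph{Step 3: the acyclic cofibrations.} Let $\cK$ be the class of graded split maps whose cokernel $Q$ has $LQ$ contractible. For $f\in\cK$, the map $Lf$ is the inclusion of a direct summand with contractible complement. Hence $\cK\subset\cW$.

The class $\cK$ is clearly closed under pushouts. A transfinite composite of inclusions of direct summands is again such an inclusion, and its complement is the sum of the successive complements. Apply this once to the underlying graded presheaves and once after $L$. It follows that $\cK$ is closed under transfinite compositions.

Conversely, let $f\in\cW$ be a cofibration with cokernel $Q$. Since $Lf$ is graded split, $\Hom(N,LQ)$ is the cokernel of the injective quasi-isomorphism $\Hom(N,Lf)$. So $LQ$ is $\cS$-acyclic. It is also cofibrant, hence contractible by Step 2. Thus the cofibrations in $\cW$ are exactly the cofibrations in $\cK$. Proposition~\ref{prop:smith} now gives the model structure, and (c) holds.

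\emph{Step 4: the monoidal axioms.} The cokernel of $f\pp g$ is the tensor product of the cokernels of $f$ and $g$. So Proposition~\ref{prop:ideal} gives the acyclic part of the pushout product axiom. It also shows that $Z\otimes f\in\cK$ for every $f\in\cK$ and every $Z$. By Step 3, this gives the monoid axiom. Finally, the functor in (a) takes the maps $S^{m-1}\to D^m$ into $I$ and the maps $0\to D^m$ into $\cK$.
\end{proof}

\section{Proofs}

We first prove the existence theorem, and then the converses for sets, simplicial sets and chain complexes.

\subsection{Model structures in the quasi-split case}\label{sec:model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F\colon\C\to\D$ be a base change. Let $\cM$ be the saturated class in $\D$ generated by the maps $Z\otimes j$ with $j$ an acyclic cofibration. By the monoid axiom and Proposition~\ref{prop:sat}, $\cM$ consists of weak equivalences.

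Let $f$ be an acyclic cofibration. By Proposition~\ref{prop:filtration} and Proposition~\ref{prop:pushout} below, every pushout of $\Free_wf$ lies in $\cM$ in each color. The forgetful functor preserves filtered colimits, so the same holds for transfinite compositions of such pushouts. By Proposition~\ref{prop:transfer}(a), $F\cO$ is admissible.

Now suppose that $\C$ satisfies the monoid axiom. The case of algebras is $F=\id$. For modules, let $\mathsf T$ be a small symmetric monoidal $\C$-category, and let $\D$ be its category of enriched presheaves with Day convolution. Write $h_t$ for the representable presheaves. For $Z\in\D$ and a map $j$ in $\C$ we have
\begin{equation}\label{eq:objectwise}
 (Z\otimes h_t\otimes j)(u)=(Z\otimes h_t)(u)\otimes j.
\end{equation}

Taking $Z$ to be the unit, the monoid axiom in $\C$ and \cite[Lemma 2.3(1)]{SS} give the projective model structure on $\D$. Its generators are the maps $h_t\otimes i$, with $i$ a generator in $\C$, and they have small domains. The pushout product axiom holds because $h_t\otimes h_u\cong h_{t\otimes u}$. The monoid axiom can be checked on generating acyclic cofibrations, and there it follows from \eqref{eq:objectwise}. So tensoring with the unit is a base change $\C\to\D$.

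If $\mathsf T$ is the free $\C$-category on the groupoid of finite (colored) sets, the $\cO$-algebras in $\D$ are the left $\cO$-modules. If $\mathsf T=\mathsf P_{\cO'}$, they are the $(\cO,\cO')$-bimodules. If $\mathsf T$ is free on the discrete monoid $\mathbb N$, and $\cO$ comes from a non-$\Sigma$ operad, they are the left modules in sequences considered in \cite{Harper}.
\end{proof}

\subsection{Analysis of pushouts in the quasi-split case}
We keep the notation $F\colon\C\to\D$ and $\cM$ from the first paragraph of the preceding proof.

\begin{prop}\label{prop:pushout}
Let $\cO$ be quasi-split, let $A$ be any $F\cO$-algebra, and let $f$ be an acyclic cofibration in $\D$. Then $\cO_A(w^n;d)\otimes_{\Sigma_n}f^{\square n}$ lies in $\cM$ for all $w,d$ and $n\geq1$.
\end{prop}

\begin{proof}
Consider the maps $a$ in $\Rt_\cO^{\Sigma_n}$ for which
\[
 \bigl((a\circ_\cO A)\pp f^{\square n}\bigr)_{\Sigma_n}\in\cM.
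\]
They form a saturated class, because $-\circ_\cO A$ and passage to orbits preserve colimits. For a generator $a=\Sigma_n\cdot(N\otimes i)$, the displayed map is
\[
 (N\circ_\cO A)\otimes\bigl(Fi\pp f^{\square n}\bigr).
\]
The map $Fi$ is a cofibration or is $\emptyset\to\one$. So $Fi\pp f^{\square n}$ is an acyclic cofibration, by the pushout product axiom. The class therefore contains all relative cofibrations. Take $a$ to be $\emptyset\to\partial_w^n\cO_d$.
\end{proof}

\subsection{The converse for sets}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
The stated conditions on $\Pi(\cP)$ are sufficient, by Proposition~\ref{prop:terminal}(b),(c) and Theorem~\ref{thm:main}. It remains to prove necessity in (a); the case $k=\mathbb Z$ then completes (b).

Suppose that $\cP$ is admissible in $\Ch_k$, and let $p\in\Pi(\cP)$. Choose an element of some $\cP_*(w^p;d)$ whose stabilizer $H$ contains a $p$-cycle. Let $A$ be the linearization of the terminal algebra. Linearization preserves colimits and takes products to tensor products, so $\cP_A(w^p;d)=k[\cP_*(w^p;d)]$. This has $k[\Sigma_p/H]$ as a direct summand.

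Let $Y$ be the complex with basis $y,y'$ and $dy=y'$. By Proposition~\ref{prop:transfer}(b), the complex of coinvariants $(Y^{\otimes p})_H$ is acyclic. We show that, for a suitable degree of $y$, one of its homology groups is $k/pk$.

If $p=2$, take $|y|=1$. The transposition acts on $y\otimes y$ by $-1$, so the term of degree $2$ is $k/2k$. The boundary $y'\otimes y-y\otimes y'$ vanishes in the coinvariants. So the homology in degree $2$ is $k/2k$.

If $p$ is odd, take $|y|=2$. Number the tensor factors $0,\dots,p-1$ so that the $p$-cycle is translation by $1$ in $\mathbb Z/p$. Let $v_i$ be the tensor with $y'$ in position $i$ and $y$ elsewhere. For $i<j$, let $v_{i,j}$ have $y'$ in positions $i$ and $j$, and put $v_{j,i}=-v_{i,j}$. Permutations act on these elements by permuting the indices.

In degrees $2p$ and $2p-1$ the coinvariants are free of rank one, on $y^{\otimes p}$ and $v_0$ respectively, and $d(y^{\otimes p})=pv_0$. In the coinvariants we also have
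\[
 v_{0,j}=v_{-j,0}=-v_{0,-j}.
\]
So the terms of $dv_0=-\sum_{j\neq0}v_{0,j}$ cancel in pairs. The homology in degree $2p-1$ is therefore $k/pk$.

In both cases $k/pk=0$, so $p$ is invertible in $k$.
\end{proof}

\begin{example}\label{ex:free}
Take colors $a,b,w,d$, generators $f,g\colon a\to b$ and $\mu\colon(w,w,b)\to d$, and the relation
\[
 \mu(x,y,f(z))=\mu(y,x,g(z)).
\]
The sets $\cP(w,w,b;d)$ and $\cP(w,w,a;d)$ are single free $\Sigma_2$-orbits, so the symmetric groups act freely on $\cP$. But $\cP_*(w^2;d)$ is a point. Thus $\Pi(\cP)=\{2\}$, and $\cP$ is admissible in $\Ch_k$ exactly when $2$ is invertible in $k$.
\end{example}

\begin{example}\label{ex:tame}
A polynomial monad $T$ is quasi-tame if the fundamental groupoid of a certain category $T^{T+1}$ is equivalent to a discrete groupoid \cite{BDW}. The objects of this category are the operations with each input labeled $X$ or $K$. An arrow into such an object is a choice of an operation to substitute into each $X$-input. Its source is the composite operation, with the new inputs labeled $X$.

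Take colors $a,b,d$, generators $g\colon a\to a$ and $\mu\colon(a,b)\to d$, and the relations $g^2=\id$ and $\mu(gx,y)=\mu(x,y)$. The operation $\mu$, labeled $(X,K)$, is the only object of its component, and it has two automorphisms. So the monad is not quasi-tame. However, no operation has two inputs of the same color, so $\Pi(\cP)=\emptyset$. It is therefore admissible in every $\C$ satisfying the monoid axiom.
\end{example}

\subsection{The converse for simplicial sets}

\begin{proof}[Proof of Theorem~\ref{thm:converse} for $\sSet$]
Condition (c) implies (a) by Proposition~\ref{prop:terminal}(a), and (a) implies (b) by Theorem~\ref{thm:main}.

Suppose that $\cO$ is admissible in each category $\D_p$ of Proposition~\ref{prop:test-s}. Let $A$ be the terminal simplicial $\cO$-algebra, placed in arity $0$. By \eqref{eq:generic}, the weak equivalence of Proposition~\ref{prop:transfer}(b) is $\emptyset\to\cO_*(w^p;d)$ in arity $p$. Hence $\cO_*(w^p;d)^{C_p}$ is empty for all $p,w,d$. The construction $\cO_*$ is computed separately in each simplicial degree, so Proposition~\ref{prop:primes} gives (c).
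\end{proof}

\subsection{The converse for chain complexes}

\begin{proof}[Proof of Theorem~\ref{thm:converse} for $\Ch_k$]
By Theorem~\ref{thm:main}, (a) implies (b). Assume (b), fix colors $w,d$, and write $M_n=\partial_w^n\cO_d$.

\emph{Step 1: $T_n\otimes M_n$ is contractible in $\Rt_\cO^{\Sigma_n}$.} The Yoneda embedding of $\mathsf P_\cO$ is strong symmetric monoidal. So the modules represented by the colors form an $\cO$-algebra $A$ in $\Rt_\cO$, and $N\circ_\cO A\cong N$ naturally in $N$. Place $A$ in arity $0$ of $\D_\cO$.

By Propositions~\ref{prop:ideal} and~\ref{prop:test-ch}, the map $0\to X$ is an acyclic cofibration. By \eqref{eq:generic}, the map $0\to M_n$, with $M_n$ placed in arity $n$, is a retract of the weak equivalence in Proposition~\ref{prop:transfer}(b). Proposition~\ref{prop:test-ch}(b),(c) now gives the claim.

\emph{Step 2: a graded section.} Let $V_n=k^n$ be the permutation module in degree $0$, and let $\varepsilon\colon V_n\to k$ be the sum of the coordinates.

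For a complex $K$, let $K^\#$ be the same graded module with zero differential. The functor $K\mapsto K^\#$ is strong symmetric monoidal and preserves colimits. It takes $S^{m-1}\to D^m$ to the cofibration $S^{m-1}\to S^{m-1}\oplus S^m$. So it is a base change, and $\cO^\#$ also satisfies (b).

By Step 1 for $\cO^\#$, the object $T_n\otimes M_n^\#$ has an equivariant contraction $h$ as a right $\cO^\#$-module. Its differential lowers word length in $T_n$ by exactly one, and $dh=\id$ on $1\otimes M_n^\#$. So the component of $h$ from word length zero to word length one is a section of
\[
 \varepsilon\otimes\id\colon V_n\otimes M_n\longrightarrow M_n
\]
as a map of equivariant graded right modules.

\emph{Step 3: a section compatible with differentials.} Let $E_n$ be the desuspension of $T_n/(k\cdot1)$. Its term in degree $j\geq0$ is $V_n^{\otimes(j+1)}$, and the cone of $\varepsilon\colon E_n\to k$ is $T_n$. Consider
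\[
 \varepsilon\otimes\id\colon E_n\otimes M_n\longrightarrow M_n.
\]
By Step 1 this is a homotopy equivalence, and by Step 2 it has a graded section. Its kernel is therefore contractible, and the extension splits. Thus $M_n$ is a retract of $E_n\otimes M_n$ in $\Rt_\cO^{\Sigma_n}$.

\emph{Step 4: $M_n$ is relatively cofibrant.} We use induction on $n$. For $n=1$ the group is trivial. For $n\geq2$, the restriction of $M_n$ to $\Sigma_{n-1}$ is $\partial_wM_{n-1}$. This is relatively cofibrant, by induction and Proposition~\ref{prop:relative}(c). Since $V_n=k[\Sigma_n/\Sigma_{n-1}]$, we have
\[
 V_n^{\otimes(j+1)}\otimes M_n\cong\Ind_{\Sigma_{n-1}}^{\Sigma_n}\bigl(V_n^{\otimes j}\otimes\partial_wM_{n-1}\bigr).
\]
The same proposition shows that this object is relatively cofibrant.

Filtering $E_n$ by degree writes $0\to E_n\otimes M_n$ as a countable composite of pushouts of the maps
\[
 \bigl(V_n^{\otimes(j+1)}\otimes M_n\bigr)\otimes(S^{j-1}\to D^j),\qquad j\geq0.
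\]
These are relative cofibrations by Proposition~\ref{prop:relative}(b). By Step 3, $M_n$ is relatively cofibrant. This proves (a).

If $\cO$ has zero differential, then $\cO^\#=\cO$. In that case the proof uses only the left Quillen base change $\Ch_k\to\D_\cO$.
\end{proof}

\begin{rem}
For operads with nonzero differential, left Quillen base changes do not suffice. Let $k=\mathbb F_2$, and let $\Lambda=k\oplus ke$ with $|e|=1$, $e^2=0$ and $de=1$. Let $\cO$ be the operad for commutative $\Lambda$-algebras.

After a left Quillen base change $F$, the map $\emptyset\to F\Lambda$ is an acyclic cofibration. Every algebra $A$ is a retract of $F\Lambda\otimes A$ in $\D$, so $\emptyset\to A$ is a weak equivalence by the monoid axiom. Thus all algebra maps are weak equivalences, and $F\cO$ is admissible by Proposition~\ref{prop:transfer}(a).

On the other hand, let $Y$ be the complex used for $p=2$ in the proof of Theorem~\ref{thm:sets}. The free $\cO^\#$-algebra on $Y$ contains the non-acyclic summand $\Lambda^\#\otimes(Y^{\otimes2})_{\Sigma_2}$. So $\cO^\#$ is not admissible, and $\cO$ is not quasi-split.
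\end{rem}

\subsection{Necessity of the monoid axiom}\label{sec:monoid}
The left modules in sequences over the non-$\Sigma$ operad for semigroups are the $\mathbb N$-graded semigroups in $\C$.

\begin{prop}\label{prop:monoid}
Suppose that the weak equivalences of $\C$ are closed under transfinite composition. Then $\mathbb N$-graded semigroups in $\C$ have a model structure with objectwise weak equivalences and fibrations if and only if $\C$ satisfies the monoid axiom.
\end{prop}

\begin{proof}
Sufficiency was proved in Section~\ref{sec:model}. For necessity, let $j\colon K\to K'$ be an acyclic cofibration, and let $Z\to Z'$ be the pushout of $B\otimes j$ along a map $\varphi\colon B\otimes K\to Z$. It is enough to show that $Z\to Z'$ is a weak equivalence.

Define a graded semigroup, starting in degree $0$, by
\[
 A=(\emptyset,\emptyset,K,B,*,Z,*,*,\dots).
\]
The two products of degrees $2$ and $3$ are given by $\varphi$. Every other product, and every associativity diagram, has initial source or terminal target. Define $A'$ in the same way from $B\otimes K'\to Z'$.

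Let $A\to P$ be the pushout of the free map on $j$ in degree $2$, along the identity of $K$. It is an acyclic cofibration, so $Z\to P[5]$ is a weak equivalence. The universal property of $P$ gives a map $P\to A'$. The product $B\otimes K'\to P[3]\otimes P[2]\to P[5]$ gives a map $Z'\to P[5]$ under $Z$. The composite $Z'\to P[5]\to A'[5]=Z'$ is the identity. So $Z\to Z'$ is a retract of a weak equivalence.
\end{proof}

\begin{example}
Let $\C$ be the ordered set $0<1<l<b<t$. Give it the commutative product for which $0$ is absorbing, $1$ is the unit, $l\otimes l=l$, and all other products of two elements of $\{l,b,t\}$ are $t$. This product is associative and preserves joins in each variable, so it is closed.

Apart from identities, the weak equivalences are the maps within $\{1,l,b\}$, the cofibrations are the maps whose target is not $b$, and the fibrations are the maps whose source is not $1$. The only nonidentity acyclic cofibration is $1\to l$, and the only nonidentity acyclic fibration is $l\to b$. The lifting axioms follow directly, and the nontrivial factorizations pass through $l$.

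The targets of nonidentity cofibrations lie in $\{1,l,t\}$, which is closed under $\otimes$. The pushout corner map of $1\to l$ with a cofibration is $1\to l$ or an identity. So Basic Assumption~\ref{basic} holds. However, $b\otimes(1\to l)$ is $b\to t$, which is not a weak equivalence. Thus the monoid axiom fails. By Proposition~\ref{prop:monoid}, it cannot be omitted from the existence theorem for left modules, even for non-$\Sigma$ operads.
\end{example}

\end{document}
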